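\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\mathcal{R}_p}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tetr}{tetr}
\DeclareMathOperator{\slog}{slog}
\DeclareMathOperator{\zel}{zel}

\title{Groups of almost minimal period growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the greatest lower bound for the period growth of finitely generated infinite residually finite $p$-groups is the inverse of the order function of the restricted Burnside groups of $p$-power exponent. Every non-decreasing function above the fourth power of this bound is, up to equivalence, the period growth of such a group. We also construct a $2$-generated infinite residually finite $2$-group in which elements of length $n$ have order $O(2^{\slog_2 n})$, where $\slog_2$ is the inverse of the tower function. This improves Petschick's bound $O(8^{\slog_2 n})$ and matches Newman's lower bound in the restricted Burnside problem.
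\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question, raised by Petschick \cite[Q2]{Pet} as an approximative form of the restricted Burnside problem.
\begin{description}
\item[Q1] How slow can the period growth of a finitely generated infinite residually finite $p$-group be?
\end{description}
Throughout, $p$ is a prime, a $p$-group is a group in which every element has $p$-power order, and $\Rp$ is the class of finitely generated infinite residually finite $p$-groups. The \emph{period growth function} of a periodic group $G$ with finite generating set $S$ and word length $\|\cdot\|_S$ is
\[
\pi_G^S(n)=\max\{\ord(g)\mid g\in G,\ \|g\|_S\le n\}.
\]
For non-decreasing functions $f,g\colon\N_+\to\mathbb R_{>0}$ we write $f\precsim g$ if there is $C\in\N_+$ with $f(n)\le Cg(Cn)$ for all $n$, and $f\sim g$ if $f\precsim g\precsim f$. The $\sim$-class, or \emph{growth type}, of $\pi_G^S$ does not depend on $S$, and we denote it by $\pi_G$. The explicit bounds below change by a bounded factor when $n$ is doubled, so for them the inner constant can be omitted, as it is in \cite{Pet}.

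Period growth was introduced by Grigorchuk \cite{Gri83}. Polynomial bounds for the Grigorchuk group and its relatives are proved in \cite{BS01}, and Bradford \cite{Bra} obtained a linear bound for certain Golod--Shafarevich groups. The slowest example known to us is due to Petschick. Put $\exp_c(x)=c^x$, define $\tetr_2(0)=1$ and $\tetr_2(k+1)=2^{\tetr_2(k)}$, and let $\slog_2(n)$ be the largest $k$ with $\tetr_2(k)\le n$. The main theorem of \cite{Pet} provides a $4$-generated group $G\in\mathcal R_2$ with $\pi_G\precsim\exp_8\circ\slog_2$. Our first result replaces this function by its cube root and covers all primes.

\begin{theorem}\label{thm:explicit}
Let $t=1$ if $p\le3$ and $t=2$ if $p\ge5$. There is a $2$-generated group $G\in\Rp$ with
\[
\pi_G(n)\precsim p^{\slog_2(n)/t}.
\]
In particular, some $2$-generated infinite residually finite $2$-group satisfies $\pi_G\precsim\exp_2\circ\slog_2$.
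\end{theorem}

Whether one can do better turns out to be a question about finite groups. By Zelmanov's solution of the restricted Burnside problem \cite{Zel90,Zel91}, for every power $q$ of $p$ there is a largest finite $m$-generated group $R(m,q)$ of exponent dividing $q$. Set
\[
z(k)=|R(2,p^k)|\qquad\text{and}\qquad \zel(n)=\max\{p^k\mid k\in\N,\ z(k)\le n\}.
\]
This is the function proposed as a lower bound in \cite{Pet}, with the exponents restricted to powers of $p$. By Lemma~\ref{lem:newman}, using a rank larger than $2$ would not change its growth type. Although this growth type is unknown, we can show that it is the best possible lower bound, and that a single group comes within a fixed power of it.

\begin{theorem}\label{thm:optimal}
For every prime $p$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $H\in\Rp$ satisfies $\zel\precsim\pi_H$.
\item If $f$ is non-decreasing and $f\precsim\pi_H$ for all $2$-generated $H\in\Rp$, then $f\precsim\zel$.
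\item There is a $2$-generated group $G\in\Rp$ with $\pi_G\precsim\zel^4$.
\end{enumerate}
\end{theorem}

Part (i) is the observation of \cite{Pet}, and we include a proof. The group in (iii) satisfies $\pi_G\precsim(\pi_H)^4$ for \emph{every} $H\in\Rp$. Part (ii) implies that Theorem~\ref{thm:explicit} gives the least growth type for $p=2$ if and only if Newman's bound $|R(2,2^k)|\ge\tetr_2(k)$, see \cite{VLZ99}, is sharp up to an additive constant in the height of the tower (Corollary~\ref{cor:sharp}).

Our last theorem says that there are no gaps above a growth type that occurs.

\begin{theorem}\label{thm:range}
Let $G\in\Rp$ and let $f$ be a non-decreasing function with $\pi_G\precsim f$. Then there is a $2$-generated group $H\in\Rp$ of exponential word growth with $\pi_H\sim f$.
\end{theorem}

Thus every non-decreasing function that dominates $\zel^4$, or the bound of Theorem~\ref{thm:explicit}, is a period growth in $\Rp$. The statement on word growth answers \cite[Q3]{Pet}. Bishop, Bodart, Issini and Perego \cite{BBIP} realise arbitrary increasing functions for a variant of period growth that ignores elements of infinite order, but their groups are not periodic. On the logarithmic scale, Theorems~\ref{thm:optimal} and~\ref{thm:range} give a complete description.

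\begin{cor}\label{cor:log}
Let $f\ge2$ be non-decreasing. There is a group $G\in\Rp$ with $\log\pi_G\sim\log f$ if and only if $\zel\precsim f^c$ for some $c>0$.
\end{cor}

We do not decide whether $\zel$ itself is attained, that is, whether the exponent $4$ in Theorem~\ref{thm:optimal} can be lowered to $1$.

Theorems~\ref{thm:explicit} and~\ref{thm:optimal} come from one construction of spinal groups, cf.\ \cite{BS01}. From \cite{Pet} we take the use of trees of rapidly growing valency, and the idea of placing the sections of the directed generator far from the spine. Petrogradsky \cite{Petr} proves periodicity for general placements of such sections in elementary abelian layers. We place the sections far from \emph{each other} as well. One layer then does the work of three layers in \cite{Pet}, and the layers can be arbitrary finite $p$-groups, provided that they are large enough.

\subsection*{Organisation}
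Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:construction} contains the construction and the proof of Theorem~\ref{thm:explicit}. Theorems~\ref{thm:optimal} and~\ref{thm:range} are proved in Sections~\ref{sec:burnside} and~\ref{sec:range}. We close with a consequence for lawlessness growth and with open questions.

\section{Wreath products and rooted trees}\label{sec:prelim}

Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The exponent of a finite group $A$ is denoted by $\exp(A)$. Word lengths are taken with respect to $S\cup S^{-1}$, and a quotient group is equipped with the image of the given generating set. We often use that the least common multiple of a bounded set of powers of $p$ is its maximum.

We write an element of the regular wreath product $B\wr A$, with $A$ finite, as $g=(x:g|_x)_{x\in A}\,\bar g$, where $\bar g\in A$. The element $g|_x\in B$ is the \emph{section} of $g$ at $x$, and the elements with $\bar g=1$ form the \emph{base group}. In a tuple, $\ast$ stands for all positions not listed. The multiplication rule $(gh)|_x=g|_x\,h|_{x\bar g}$ gives
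\begin{equation}\label{eq:sections}
(s_1\cdots s_l)|_x=s_1|_{x_1}\cdots s_l|_{x_l},\qquad\text{where }x_j=x\,\bar s_1\cdots\bar s_{j-1}.
\end{equation}

Let $(A_i)_{i\in\N}$ be a sequence of finite groups. We denote by $T_i$ the rooted tree whose vertices are the finite strings $x_ix_{i+1}\dots$ with $x_j\in A_j$. The strings of length $k$ form its $k$th \emph{layer}. The rule $(xv).g=(x\bar g)(v.g|_x)$ embeds $\Aut(T_{i+1})\wr A_i$ in $\Aut(T_i)$. In particular, $A_i$ acts on $T_i$ by multiplying the first letter. Sections at deeper vertices are given by $g|_{ux}=(g|_u)|_x$. For $G\le\Aut(T_i)$, the pointwise stabilisers $\St_G(k)$ of the layers have finite index and trivial intersection, so $G$ is residually finite.

The following standard device lets us disregard the number of generators.

\begin{lemma}\label{lem:two}
For every $H\in\Rp$ there is a $2$-generated group $K\in\Rp$ such that $\pi_K\sim\pi_H$ and some finitely generated subgroup of $K$ maps onto $H$.
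\end{lemma}

\begin{proof}
Let $H=\langle s_0,\dots,s_{m-1}\rangle$, and let $\langle a\rangle$ be cyclic of $p$-power order $q\ge m$. The group $H\wr\langle a\rangle$ is a residually finite $p$-group. Let $K$ be the subgroup generated by $a$ and
\[
d=(a^j:s_j\text{ for }0\le j<m;\ \ast:1).
\]
If $g\in K$ has length at most $n$, then $g^q$ lies in the base group, and by \eqref{eq:sections} its sections have length at most $qn$. Hence $\pi_K(n)\le q\,\pi_H(qn)$. For $0\le j<m$ the element $a^jda^{-j}$ lies in the base group, has length less than $2m$, and has section $s_j$ at $1$. So these elements generate a group that maps onto $H$, and $\pi_H(n)\le\pi_K(2mn)$.
\end{proof}

\section{Separated sections and the proof of Theorem~\ref{thm:explicit}}\label{sec:construction}

The next proposition turns large finite groups of small exponent into an infinite group of slow period growth.

\begin{prop}\label{prop:construction}
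Let $e$ be a power of $p$. For each $i\in\N$ let $q_i$ be a power of $p$, and let $A_i$ be a non-trivial finite group of exponent dividing $q_i$, generated by a set $E_i$ of elements of order dividing $e$. Put $Q_i=q_0\cdots q_i$. Let $(N_i)_{i\in\N}$ be an unbounded sequence of positive integers such that
\begin{equation}\label{eq:room}\tag{$\star$}
(|E_{i+1}|+1)\,(2|E_i|+1)^{Q_iN_i}\le|A_i|\qquad\text{for all }i\in\N.
\end{equation}
Then there is a group $G\in\Rp$ with a finite generating set $S$ such that
\[
\pi_G^S(N_i)\le e\,Q_i\qquad\text{for all }i\in\N.
\]
\end{prop}

\begin{proof}
Put $D_i=Q_iN_i$ and give $A_i$ the metric $\|x^{-1}y\|_{E_i}$. Consider a maximal subset of $A_i$ that contains $1$ and whose points have pairwise distances greater than $D_i$. The balls of radius $D_i$ about its points cover $A_i$, and each has at most $(2|E_i|+1)^{D_i}$ elements. By \eqref{eq:room}, the subset has at least $|E_{i+1}|+1$ points. (This is the Gilbert--Varshamov argument.) We can therefore choose distinct non-trivial elements $y_i(s)\in A_i$, for $s\in E_{i+1}$, such that distinct points of
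\[
Y_i=\{1\}\cup\{y_i(s)\mid s\in E_{i+1}\}
\]
have distance greater than $D_i$. Define $d_i\in\Aut(T_i)$ by the recursion
\[
d_i=(1:d_{i+1};\ \ y_i(s):s\text{ for }s\in E_{i+1};\ \ \ast:\id).
\]
Explicitly, $d_i$ only moves strings of the form $1\dots1\,y_j(s)\,x\dots$, and in such a string it replaces $x$ by $xs$. Hence $d_i^e=\id$. Let $S_i=E_i\cup\{d_i\}$ and $G_i=\langle S_i\rangle$, so that $G_i\le G_{i+1}\wr A_i$. We show that $G=G_0$ and $S=S_0$ are as required.

The subgroup $\St_{G_i}(1)$ has index $|A_i|>1$ in $G_i$. Since $(yd_iy^{-1})|_1=d_i|_y$ for $y\in Y_i$, taking the section at $1$ maps this subgroup onto $G_{i+1}$. This holds for all $i$, so $G$ is infinite. It is residually finite because it acts faithfully on $T_0$.

Now let $\|g\|_S\le N_i$ and put $h=g^{Q_i}$, so that $\|h\|_S\le D_i$. Each quotient $\St_G(j)/\St_G(j+1)$ embeds in a direct power of $A_j$, whence $h\in\St_G(i+1)$. Let $ux$ be a vertex of layer $i+1$, with last letter $x\in A_i$. The first layer sections of the elements of $S_j^{\pm1}$ lie in $S_{j+1}^{\pm1}\cup\{\id\}$. Applying \eqref{eq:sections} $i$ times, we obtain
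\[
h|_u=s_1\cdots s_l\qquad\text{with }l\le D_i\text{ and }s_1,\dots,s_l\in S_i^{\pm1}.
\]
One more application gives $h|_{ux}=s_1|_{x_1}\cdots s_l|_{x_l}$, where the points $x_j=x\bar s_1\cdots\bar s_{j-1}$ have pairwise distances less than $D_i$. So at most one point $y\in Y_i$ occurs among them. A factor $s_j|_{x_j}$ is trivial unless $s_j=d_i^{\pm1}$ and $x_j=y$. Thus $h|_{ux}$ is a power of a single element of $S_{i+1}$, and its order divides $e$.

Since $h$ fixes layer $i+1$, it follows that $h^e=\id$. Hence $\ord(g)$ divides $eQ_i$. As $(N_i)$ is unbounded, this also shows that $G$ is a $p$-group.
\end{proof}

We first apply this with layers of constant exponent and growing rank. Write $\exp_2^{\circ t}$ for the $t$-fold iterate of $\exp_2$.

\begin{prop}\label{prop:transfer}
Let $q$ be a power of $p$, let $t\in\N_+$ and $c>0$. Suppose that for all large $m$ there is a finite $m$-generated group $A(m)$ of exponent dividing $q$ with $|A(m)|\ge\exp_2^{\circ t}(m^c)$. Then there is a $2$-generated group $G\in\Rp$ with $\pi_G(n)\precsim q^{\slog_2(n)/t}$.
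\end{prop}

\begin{proof}
Fix an integer $b$ with $bc\ge2$. For an integer $r\ge1$ put
\[
N_i=\tetr_2(ti+r),\qquad \tau_i=2^{N_i},\qquad A_i=A(\tau_i^b).
\]
Note that $\tau_{i+1}=\exp_2^{\circ t}(\tau_i)$. We choose $r$ so large that for all $i\in\N$ the group $A_i$ is defined and $N_i\ge\max\{10,(b+1)q^{i+1}\}$. In particular $N_i^3\le\tau_i$ and $b+2\le\tau_i$. Let $E_i$ be a generating set of $A_i$ with at most $\tau_i^b$ elements, and let $e=q_i=q$.

For $\lambda,x\in\N_+$ we have $\exp_2^{\circ t}(\lambda x)\ge\exp_2^{\circ t}(x)^\lambda$. This follows by induction on $t$, since $y^\lambda\ge\lambda y$ for $y\ge2$. Consequently
\[
|A_i|\ge\exp_2^{\circ t}(\tau_i^2)\ge\exp_2^{\circ t}((b+2)\tau_i)\ge\tau_{i+1}^{b+2}.
\]
On the other hand, $|E_{i+1}|+1\le\tau_{i+1}^{b+1}$ and
\[
(2|E_i|+1)^{Q_iN_i}\le\tau_i^{(b+1)q^{i+1}N_i}\le2^{N_i^3}\le2^{\tau_i}\le\tau_{i+1}.
\]
So \eqref{eq:room} holds, and Proposition~\ref{prop:construction} gives $G\in\Rp$ with $\pi_G^S(N_i)\le q^{i+2}$ for all $i$. Given $n$, take $i=\lceil\slog_2(n)/t\rceil$. Then $N_i\ge\tetr_2(\slog_2(n)+1)>n$, and therefore $\pi_G^S(n)\le q^3q^{\slog_2(n)/t}$. Lemma~\ref{lem:two} reduces the number of generators to two.
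\end{proof}

For $p\ge5$ we use the theorem of Razmyslov \cite{Raz71} that there is a non-soluble locally finite group of exponent $p$; the case $p=5$ is due to Bachmuth, Mochizuki and Walkup \cite{BMW70}. The counting argument below goes back to Higman \cite{Hig67}.

\begin{lemma}\label{lem:higman}
If $p\ge5$, then $|R(m,p)|\ge2^{2^m-1}$ for all $m\in\N_+$.
\end{lemma}

\begin{proof}
Let $L$ be a locally finite group of exponent $p$ that is not nilpotent, and let $x_1,\dots,x_m$ be the canonical generators of $R(m,p)$. Every map from these generators to $L$ extends to a homomorphism. For a non-empty set $I=\{i_1<\dots<i_r\}\subseteq\{1,\dots,m\}$ let $c_I$ be the left-normed commutator $[x_{i_1},\dots,x_{i_r}]$. Since $L$ is not nilpotent, there is a homomorphism $\varphi_I\colon R(m,p)\to L$ with $\varphi_I(c_I)\ne1$ and $\varphi_I(x_j)=1$ for $j\notin I$. It kills $c_J$ whenever $J\not\subseteq I$.

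Fix an ordering of the non-empty subsets and consider the products $\prod_Jc_J^{\epsilon_J}$ with $\epsilon_J\in\{0,1\}$. Given two different exponent vectors, let $I$ be minimal under inclusion among the sets at which they differ. The images of the two products under $\varphi_I$ agree factor by factor, except that exactly one of them contains the factor $\varphi_I(c_I)$. So all $2^{2^m-1}$ products are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Apply Proposition~\ref{prop:transfer} with $q=p$. For $p\le3$ take $A(m)=C_p^m$ and $t=c=1$. For $p\ge5$ take $A(m)=R(m,p)$, $t=2$ and $c=1/2$, as Lemma~\ref{lem:higman} permits.
\end{proof}

\section{Layers of growing exponent and the proof of Theorem~\ref{thm:optimal}}\label{sec:burnside}

Apart from its finiteness, all we need to know about $z(k)$ comes from Newman's argument \cite{VLZ99}.

\begin{lemma}\label{lem:newman}
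For all $k,l\in\N$ we have $z(k+l)\ge z(k)\cdot|R(z(k)+1,p^l)|$. In particular,
\[
z(k+1)\ge p^{z(k)},\qquad z(k)\ge\tetr_2(k),\qquad \zel(2^n)\le p\,\zel(n).
\]
\end{lemma}

\begin{proof}
Let $F$ be free of rank $2$. By Schreier's formula, the kernel $N$ of $F\to R(2,p^k)$ is free of rank $z(k)+1$. The kernel $M$ of $N\to R(z(k)+1,p^l)$ is characteristic in $N$, and $F/M$ is a finite group of exponent dividing $p^{k+l}$. This proves the first claim. The others follow in turn from the case $l=1$.
\end{proof}

We now apply Proposition~\ref{prop:construction} with layers of constant rank and growing exponent.

\begin{prop}\label{prop:blocks}
There is an integer $k_*\ge3$ with the following property. For all integers $k_*\le k_0<k_1<\cdots$ there is a group $G\in\Rp$ with a finite generating set $S$ such that
\[
\pi_G^S(z(k_i-3))\le p^{1+k_0+\dots+k_i}\qquad\text{for all }i\in\N.
\]
\end{prop}

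\begin{proof}
Choose $k_*\ge3$ such that $\tetr_2(k-3)\ge p^{k^2}$ for all $k\ge k_*$. Let $\Gamma=C_p*C_p*C_p$, and let $N$ be the kernel of the homomorphism $\Gamma\to C_p$ that is the identity on each factor. By the Kurosh subgroup theorem, $N$ is free of rank $2p-2\ge2$. The kernel $M_i$ of $N\to R(2p-2,p^{k_i-1})$ is characteristic in $N$. The group $A_i=\Gamma/M_i$ is finite, has exponent dividing $q_i=p^{k_i}$, and is generated by a set $E_i$ of at most three elements of order $e=p$.

Put $N_i=z(k_i-3)$. Lemma~\ref{lem:newman} gives $|A_i|\ge z(k_i-1)\ge2^{2^{N_i}}$. It also gives
\[
Q_i=p^{k_0+\dots+k_i}\le p^{k_i^2}\le N_i,
\]
and in particular $N_i\ge2^9$. Hence
\[
4\cdot7^{Q_iN_i}\le2^{2+3N_i^2}\le2^{2^{N_i}}\le|A_i|.
\]
This implies \eqref{eq:room}, and Proposition~\ref{prop:construction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By Lemma~\ref{lem:two}, we may ignore the number of generators in (ii) and (iii).

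(i) Let $H\in\Rp$ be generated by a set $S$ of size $m$, and choose $c\ge1$ with $z(c)\ge m$. The finite quotients of $H$ are $p$-groups of unbounded order, so every power of $p$ is the order of one of them. Given $k\in\N$, take a quotient $P$ of order $p\,|R(m,p^k)|$. It is too large to have exponent dividing $p^k$, so it has an element of order at least $p^{k+1}$. This element has length less than $|P|$, and by Lemma~\ref{lem:newman}
\[
|P|\le z(c)\cdot|R(z(c)+1,p^k)|\le z(k+c).
\]
Thus $\pi_H^S(z(k+c))\ge p^{k+1}$ for all $k$, which gives $\zel(n)\le p^{c-1}\pi_H^S(n)$ for all $n$.

(ii) Suppose that $f\not\precsim\zel$, so that $f/\zel$ is unbounded. We choose integers $n_i$ and $k_i$ recursively. Given $k_0,\dots,k_{i-1}$, take $n_i\ge\max\{i,4\}$ such that
\[
f(n_i)>i\,p^{6+k_0+\dots+k_{i-1}}\zel(n_i),
\]
and so large that $k_i:=\log_p\zel(n_i)+5$ exceeds $k_*,k_0,\dots,k_{i-1}$. By the definition of $\zel$ we have $n_i<z(k_i-4)$, and so
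\[
in_i\le n_i^2\le2^{n_i}\le z(k_i-3).
\]
The group $G$ given by Proposition~\ref{prop:blocks} therefore satisfies, for all $i\ge1$,
\[
i\,\pi_G^S(in_i)\le i\,p^{1+k_0+\dots+k_i}=i\,p^{6+k_0+\dots+k_{i-1}}\zel(n_i)<f(n_i).
\]
Hence $f\not\precsim\pi_G$.

(iii) Apply Proposition~\ref{prop:blocks} with $k_i=2^ik_*$, so that $1+k_0+\dots+k_i\le2k_i$. For $n>z(k_0-3)$ choose $i\ge1$ with $z(k_{i-1}-3)<n\le z(k_i-3)$. Then $\zel(n)\ge p^{k_{i-1}-3}$, and
\[
\pi_G^S(n)\le p^{2k_i}=p^{4k_{i-1}}\le p^{12}\zel(n)^4.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:sharp}
Let $t$ be as in Theorem~\ref{thm:explicit}. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $H\in\Rp$ satisfies $p^{\slog_2(n)/t}\precsim\pi_H(n)$.
\item There is $C\in\N$ with $|R(2,p^k)|\le\tetr_2(tk+C)$ for all $k$.
\end{enumerate}
If they hold, then the group of Theorem~\ref{thm:explicit} satisfies $\pi_G\sim\zel$.
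\end{cor}

\begin{proof}
By Theorem~\ref{thm:optimal}(i) and (ii), statement (a) is equivalent to $p^{\slog_2(n)/t}\precsim\zel(n)$. This also proves the last assertion. By Lemma~\ref{lem:newman}, this relation holds if and only if $\slog_2(n)-t\log_p\zel(n)$ is bounded above. If it is, then $n=z(k)$ gives (b). Conversely, if (b) holds and $\zel(n)=p^k$, then $n<z(k+1)\le\tetr_2(tk+t+C)$, so that $\slog_2(n)-tk<t+C$.
\end{proof}

\section{Diagonal products and the proof of Theorem~\ref{thm:range}}\label{sec:range}

Let $G=\langle S\rangle\in\Rp$ and $\pi_G\precsim f$. After replacing $f$ by an equivalent function, we may assume that $\pi_G^S\le f$ and that all values of $f$ are powers of $p$. For each $n$ we construct a finite group that produces the order $f(n)$ at a length comparable to $n$, and then we take the diagonal product of these groups. Diagonal products are used to prescribe other invariants in \cite{KP13,BZ21}, and wreath products with distant non-commuting sections appear in \cite{BZ21,Bra,BW}.

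Fix $n\in\N_+$.

\begin{lemma}\label{lem:quotient}
There is a finite quotient $P$ of $G$ that contains an element $w$ of length $n$ and satisfies $\exp(P)\le p\,\pi_P^S(n)$.
\end{lemma}

\begin{proof}
Every sufficiently large finite quotient of $G$ contains an element of length $n$. Let $P$ be a quotient of least order containing such an element, and let $Z\le P$ be central of order $p$. All elements of $P/Z$ have length less than $n$. Hence $\exp(P)\le p\exp(P/Z)\le p\,\pi_P^S(n)$.
\end{proof}

Let $W=C_p\wr P$, generated by $S$ and a non-trivial element $\delta$ of the base group supported at $1$. By \eqref{eq:sections}, an element of $W$ of length at most $n$ has non-trivial sections only at points of length less than $n$. In particular, its section at $w$ is trivial. Put $u=\delta^w$. This element of the base group is supported at $w$ and has length at most $2n+1$.

\begin{lemma}\label{lem:far}
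If $h,v\in W$ have length at most $n/4$, then $u\notin\langle h\rangle v$.
\end{lemma}

\begin{proof}
Suppose that $u=h^jv$. If $\bar h=1$, then $u|_w=(h|_w)^j\,v|_w=1$, which is false. So $\bar h\ne1$. We have $h^u=h^v$, hence $[h,u]=[h,v]$ has length at most $n$ and $[h,u]|_w=1$. On the other hand, $[h,u]=(u^{-1})^hu$. Since the base group is abelian, $(u^{-1})^h$ is supported at $w\bar h\ne w$. Thus $[h,u]|_w=u|_w\ne1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lamp}
For every power $q\ge1$ of $p$ there is a finite group $B$ of exponent dividing $p^2q$ that contains elements $b,c$ of order $p$ with $\ord([b,c])\ge q$.
\end{lemma}

\begin{proof}
Let $B=V\rtimes\langle b\rangle$, where $V$ is the additive group of $(\Z/pq\Z)[X]/(X^p-1)$ and $b$ has order $p$ and acts as multiplication by $X$. Let $c$ be the product of $b$ and $1-X\in V$. Then $c$ has order $p$, because $(1-X)(1+X+\dots+X^{p-1})=0$. Moreover $[b,c]=(1-X)^2\in V$. The coefficient of $X$ in this element is $-2$, which has order at least $q$ in $\Z/pq\Z$.
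\end{proof}

Apply Lemma~\ref{lem:lamp} with $q=f(n)/\pi_P^S(n)$. This is a power of $p$, since $\pi_P^S\le\pi_G^S\le f$. Let $\Delta_n$ be the subgroup of the finite $p$-group $B\wr W$ generated by $S\cup\{\delta\}\subseteq W$ together with
\[
\beta=(1:b;\ \ast:1)\qquad\text{and}\qquad\gamma=(u:c;\ \ast:1).
\]

\begin{prop}\label{prop:delta}
With respect to these generators, $\pi_{\Delta_n}(17n)\ge f(n)$, and $\pi_{\Delta_n}(l)\le p^4f(4l)$ for all $l\in\N_+$.
\end{prop}

\begin{proof}
In this proof, bars and sections refer to $B\wr W$. The element
\[
\kappa=[\beta,u\gamma u^{-1}]=(1:[b,c];\ \ast:1)
\]
has length at most $8n+8$. Choose $a\in P\le W$ of length at most $n$ and order $o=\pi_P^S(n)$. By \eqref{eq:sections}, the element $(\kappa a)^o$ of the base group has section $[b,c]$ at $1$. So $\kappa a$ has order at least $oq=f(n)$, and its length is at most $9n+8\le17n$.

For the upper bound, suppose first that $4l>n$. By Lemmas~\ref{lem:quotient} and~\ref{lem:lamp},
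\[
\pi_{\Delta_n}(l)\le\exp(B)\cdot p\cdot\exp(P)\le p^4q\,\pi_P^S(n)=p^4f(n)\le p^4f(4l).
\]
Now let $4l\le n$, and let $g\in\Delta_n$ be given by a word of length at most $l$. The order $r$ of $\bar g\in W$ is at most $p\,\pi_P^S(l)\le pf(l)$, and $g^r$ lies in the base group. Let $x\in W$. By \eqref{eq:sections}, $g^r|_x$ is a product of sections of generators and their inverses, taken at points $x\bar g^jv$, where $v$ is the image in $W$ of a prefix of the word.

The points $1$ and $u$ cannot both be of this form. Indeed, $1=x\bar g^{j_1}v_1$ and $u=x\bar g^{j_2}v_2$ would give
\[
u=(\bar g^{\,v_1})^{j_2-j_1}\cdot v_1^{-1}v_2.
\]
Here $\bar g^{\,v_1}$ is represented by a cyclic shift of the word, and $v_1^{-1}v_2$ by a subword or the inverse of a subword. Both have length at most $n/4$, contrary to Lemma~\ref{lem:far}. Hence every section of $g^r$ lies in $\langle b\rangle$ or in $\langle c\rangle$, and $\ord(g)\le pr\le p^2f(l)$.
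\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The generators of all the groups $\Delta_n$ are indexed by the same finite set $S\sqcup\{\delta,\beta,\gamma\}$. Let $H\le\prod_{n\ge1}\Delta_n$ be generated by the corresponding sequences. Then $H$ is residually finite and maps onto each $\Delta_n$. By Proposition~\ref{prop:delta}, the coordinates of an element of length at most $l$ have $p$-power orders bounded by $p^4f(4l)$. So $H$ is a $p$-group, and for all $l$
\[
\pi_H(l)\le p^4f(4l)\qquad\text{and}\qquad f(l)\le\pi_{\Delta_l}(17l)\le\pi_H(17l).
\]
Thus $\pi_H\sim f$.

For each $n$, the group $H$ maps onto the group $W$ used to define $\Delta_n$. Let $w=s_1\cdots s_n$ be a geodesic word in $P$. Its prefixes represent distinct elements, so by \eqref{eq:sections} the $2^n$ elements $\delta^{\epsilon_1}s_1\cdots\delta^{\epsilon_n}s_n$ of $W$ with $\epsilon_j\in\{0,1\}$ are distinct. Hence the ball of radius $2n$ in $H$ has at least $2^n$ elements. So $H$ has exponential word growth, and $H\in\Rp$. The $2$-generated group supplied by Lemma~\ref{lem:two} has the same period growth, and it has exponential word growth because a finitely generated subgroup of it maps onto $H$.
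\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
If $\log\pi_G\sim\log f$, then $\pi_G\precsim f^c$ for some $c$, and Theorem~\ref{thm:optimal}(i) gives $\zel\precsim f^c$. Conversely, if $\zel\precsim f^c$, then Theorems~\ref{thm:optimal}(iii) and~\ref{thm:range} give $G\in\Rp$ with $\pi_G\sim f^{4c}$. Since $f\ge2$ and $\pi_G\ge2$, this implies $\log\pi_G\sim\log f$.
\end{proof}

\section{Lawlessness growth}

The groups of \cite{Pet} were designed to answer a question of Bradford on lawless groups, and our groups are lawless too. Indeed, Zelmanov \cite{Zel17} proved that a finitely generated residually-$p$ torsion group is finite if its pro-$p$ completion satisfies a non-trivial pro-$p$ identity. A law of the group is such an identity, so every group in $\Rp$ is lawless.

The \emph{lawlessness growth} $\mathcal A_G^S(n)$, introduced in \cite{Bra}, is the least $M$ such that every non-trivial reduced word of length at most $n$ in two letters takes a non-trivial value on a pair of elements of total length at most $M$. It can be arbitrarily fast by work of Bradford and Willis \cite{BW}, whose examples are not residually finite. The corollary below improves the bound $\tetr_2\circ\log_8$ obtained in \cite{Pet} for residually finite $2$-groups.

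\begin{cor}
There is a $2$-generated lawless residually finite $2$-group $G$ with $\tetr_2(\lfloor\log_2n\rfloor)\precsim\mathcal A_G^S(n)$.
\end{cor}

\begin{proof}
We argue as in \cite[Example 2.7]{Bra}. For the $2$-group of Theorem~\ref{thm:explicit} there is $C\in\N$ with $\pi_G^S(\tetr_2(k))\le2^{k+C}$ for all $k$. The word $x^{2^{k+C}}$ then vanishes on the ball of radius $\tetr_2(k)$, so $\mathcal A_G^S(2^{k+C})>\tetr_2(k)$.
\end{proof}

\section{Open questions}

By Theorem~\ref{thm:optimal}, the only candidate for a least period growth in $\Rp$ is $\zel$.
\begin{description}
\item[Q2] Is there a group $G\in\Rp$ with $\pi_G\sim\zel$?
\end{description}
If so, then by Theorem~\ref{thm:range} the period growth types in $\Rp$ are exactly those that dominate $\zel$. The loss in Theorem~\ref{thm:optimal}(iii) has two sources: the exponents of successive layers multiply, and the full exponent of a layer enters our estimate as soon as the previous layer is exhausted. Taking $k_i$ proportional to $\lambda^i$ in the proof gives the power $\lambda^2/(\lambda-1)$, which is smallest for $\lambda=2$.

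By Corollary~\ref{cor:sharp}, a positive answer to the next question would settle \textbf{Q2} for $p=2$, with least growth type $\exp_2\circ\slog_2$.
\begin{description}
\item[Q3] Is there a constant $C$ such that $|R(2,2^k)|\le\tetr_2(k+C)$ for all $k$?
\end{description}
The known upper bounds \cite{VLZ99,GVL03} are towers of far greater height.

\end{document}
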